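\documentclass{amsart}

\usepackage{amssymb,amsmath,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ran}{\operatorname{ran}}
\DeclarePairedDelimiter\abs{|}{|}
\DeclarePairedDelimiter\norm{\Vert}{\Vert}
\DeclarePairedDelimiter\brak{\langle}{\rangle}

\begin{document}

\title[Elementary spectral estimates for random Landau operators]{An elementary approach to the Wegner and Minami estimates for random Landau Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

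\begin{abstract}
We give short proofs of the Wegner and Minami estimates of Borthwick, Eswarathasan and Hislop for random Landau Schr\"odinger operators with a strong field $B=h^{-1}$ and a single-site potential of arbitrary sign. No effective Hamiltonian is used. The Wegner estimate comes from a count of eigenvalue crossings by Hadamard's determinant inequality. This argument also removes the $O(h^3)$ error term, so the bound is linear in both the area and the length of the energy interval. In the Minami estimate the error becomes an arbitrary power of $h$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro.sec}

A charged particle in the plane, subject to a uniform magnetic field, has its energy quantized into infinitely degenerate Landau levels. A random potential spreads each level into a band. The study of localization in these bands \cite{CH96, Wang97} relies on bounds for the probability that a short interval contains an eigenvalue. Such bounds are harder to obtain when the single-site potential changes sign, because the eigenvalues need not be monotone in the random variables.

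Borthwick, Eswarathasan and Hislop \cite{BEH} recently proved Wegner and Minami estimates in this situation, for strong fields. They reduce to an effective Hamiltonian by the Grushin method, expand it semiclassically, and split it into almost orthogonal pseudodifferential operators. Here we prove both of their main theorems, in stronger form, directly from the eigenvalue equation.

\subsection{The random Landau model}

For $B>0$ set $h:=B^{-1}$ and
\[
H_0:=\Pi^2,\qquad \Pi:=-i\nabla-\tfrac B2(x_2,-x_1),
\]
acting in $L^2(\R^2)$. The spectrum of $H_0$ consists of the Landau levels $B_l:=(2l+1)B$, $l\ge0$. We fix one of them, $B_n$, and a number $b_0\in(0,1]$.

Let $v_0\in C_0^\infty((-\frac12,\frac12)^2)$ be real with $\abs{v_0}\le1$, and put $v_j:=v_0(\cdot-j)$ for $j\in\Z^2$. Let $\Lambda\subset\Z^2$ be a finite set of $\abs{\Lambda}\ge1$ sites, for instance the lattice points of a square. The couplings $\omega_j\in[-1,1]$ are independent, with a common bounded density $g$. Measuring energy from $B_n$, we write
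\[
D:=H_0-B_n,\qquad V_\omega:=\sum_{j\in\Lambda}\omega_jv_j,\qquad K_\omega:=D+V_\omega .
\]
For a self-adjoint operator $K$, let $N(K,I)$ be the rank of its spectral projection for $I$. Thus $N(K_\omega,I)$, for $I\subset[b_0,1]$, is the number of eigenvalues of $H_0+V_\omega$ in $B_n+I$, counted with multiplicity.

\subsection{Main results}

For $v_0\ge0$, Wegner estimates proportional to $\abs\Lambda\abs I$ are proved in \cite{CH96, CHK07}. For $v_0$ of arbitrary sign and smooth $g$, Wang \cite{Wang97} obtained the bound $Ch^{-1}\abs\Lambda^2\abs I$. The estimates of Hislop and Klopp \cite{HK02} for sign-changing potentials also require a regular density. They are linear in the volume, with a power of $\abs I$ less than one. Bounds linear in both quantities are known for certain potentials of generalized step function form \cite{KV06}. The first main result of \cite{BEH}, Theorem~1.1 there, states that
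\begin{equation}\label{beh.wegner}
\bbP\big(N(K_\omega,I)\ge1\big)\le Ch^{-1}\abs\Lambda\big(\abs I+O(h^3)\big)
\end{equation}
for $I\subset[b_0,1]$ and small $h$. The bound without the error term is left there as an open problem. By Markov's inequality, the next theorem gives that bound, and hence \eqref{beh.wegner}.

\begin{theorem}[Wegner estimate]\label{wegner.thm}
For $h\le b_0/4$ and every interval $I\subset[b_0,1]$,
\[
\bbE\,N(K_\omega,I)\le C\,b_0^{-3}\norm{g}_\infty\,h^{-1}\abs\Lambda\abs I,
\]
where $C$ depends only on $n$ and $v_0$.
\end{theorem}

As in Wegner's original argument \cite{Weg81}, we vary one coupling $\omega_j$ and count how often an eigenvalue crosses a given energy. In place of monotonicity we use the fact that the eigenfunctions at different crossings are orthogonal for the indefinite form $\brak{\cdot,v_j\,\cdot}$. A determinant inequality then bounds the number of crossings at which this form is not small compared with the size of the eigenfunction near $j$. It suffices to count these crossings, because an eigenvalue $\mu$ satisfies $\sum_j\omega_j\partial_{\omega_j}\mu=\mu+O(h)$.

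The use of the vector field $\sum_j\omega_j\partial_{\omega_j}$ goes back to Klopp \cite{Kl95}; see also \cite{Wang97, HK02}. Our way of discarding sites is analogous to the selection of dominating boxes by Rojas-Molina and Veseli\'c \cite{RV13}, and the determinant argument is of the kind used by Weyl \cite{Weyl49} to compare eigenvalues with singular values.

A Minami estimate \cite{Min96} bounds the probability of finding two eigenvalues in $I$. The version in \cite{BEH} has a hypothesis on the semiclassical Weyl quantization $\widehat p_0$ (see Appendix~\ref{toeplitz.sec}) of the symbol
\begin{equation}\label{p0.def}
p_0:=v_0+\frac{2n+1}4\,h\,\Delta v_0+h^2\sum_{\abs\alpha=4}c_\alpha\partial^\alpha v_0 .
\end{equation}
The real constants $c_\alpha$ depend only on $n$, and their values will not matter.
\begin{itemize}
\item \emph{Spectral gap assumption, with constants $\kappa,b_0>0$}: for all small $h$, any two eigenvalues of $\widehat p_0$ of modulus at least $b_0$, listed with multiplicity, differ by at least $\kappa h$.
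\end{itemize}

\begin{theorem}[Minami estimate]\label{minami.thm}
Suppose that the spectral gap assumption holds, and let $q\ge2$ be an integer. There are $C,h_0>0$, independent of $\Lambda$, such that for $h\le h_0$ and every interval $I\subset[b_0,1]$ with $\sup I\ge b_0+\kappa h$,
\[
\bbP\big(N(K_\omega,I)\ge2\big)\le Ch^{-2}\abs\Lambda^2\big(\abs I+h^q\big)^2 .
\]
\end{theorem}

Theorem~1.2 of \cite{BEH} is the case $q=3$, stated under the condition $\abs I\ge\kappa h$, which implies ours. The estimate is informative only for shorter intervals, and Theorem~\ref{minami.thm} places no lower bound on $\abs I$. If the gap assumption holds with some threshold smaller than $b_0$, then the theorem, applied with that threshold, covers every interval $I\subset[b_0,1]$.

For Theorem~\ref{minami.thm} we keep the plan of \cite{BEH}, which is to compare with independent single-site operators. We take these to be simply $D+\omega_jv_j$, and make the comparison with a partition of unity in the plane.

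The proof of Theorem~\ref{wegner.thm} consists of \S\ref{band.sec} and \S\ref{wegner.sec}. Theorem~\ref{minami.thm} is deduced from it in \S\ref{minami.sec}, using \S\ref{site.sec}. Weyl quantization enters only because the gap assumption is phrased in terms of it.

\section{Eigenfunctions in a Landau band}\label{band.sec}

Let $P_l$ be the projection onto $\ker(H_0-B_l)$, and write $P:=P_n$ and $P^\perp:=1-P$. The integral kernel of $P_l$ equals $B/2\pi$ on the diagonal, so
\begin{equation}\label{hs.eq}
\norm{uP_l}_{\HS}^2=\frac1{2\pi h}\norm{u}_{L^2}^2\qquad\text{for }u\in L^2(\R^2).
\end{equation}
In particular $V_\omega H_0^{-1}$ is compact, so the spectrum of $K_\omega$ is discrete outside $2B\Z$. It lies within distance $1$ of $2B\Z$, since $\abs{V_\omega}\le1$.

We measure the size of a function $\psi$ near the site $j$ by $\norm{F_j\psi}$, where
\[
F_j:=(hH_0)^{1/2}w_j,\qquad w_j(x):=(1+\abs{x-j}^2)^{-1}.
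\]
Note that $\abs{\nabla w_j}\le w_j$ and that $s:=\sup_x\sum_{j\in\Z^2}w_j(x)^2$ is finite. Set $M:=4s(n+1)$.

\begin{lemma}\label{band.lemma}
Let $h\le\frac12$, let $V$ be a real potential with $\abs V\le1$, and let $\psi$ be a unit vector in the spectral subspace of $D+V$ for $[-1,1]$. Then
\[
\norm{P^\perp\psi}\le h,\qquad\abs{\brak{\psi,D\psi}}\le2h,\qquad\sum_{j\in\Z^2}\norm{F_j\psi}^2\le M .
\]
\end{lemma}

\begin{proof}
We have $\norm{D\psi}\le2$, and $\abs D\ge2/h$ on $\ran P^\perp$. This gives the first bound. The second follows from $\brak{\psi,D\psi}=\brak{P^\perp\psi,D\psi}$. Hence $\norm{\Pi\psi}^2\le B_n+1$, and
\[
\sum_j\norm{F_j\psi}^2=h\sum_j\norm{w_j\Pi\psi-i(\nabla w_j)\psi}^2\le2hs(B_n+2)\le M.\qedhere
\]
\end{proof}

Call the site $j$ \emph{active} for a function $\psi$ in the domain of $H_0$ if
\[
\abs{\brak{\psi,v_j\psi}}>\gamma\norm{F_j\psi}^2,\qquad\text{where }\gamma:=\frac{b_0}{4M}.
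\]

\begin{lemma}\label{active.lemma}
Let $h\le b_0/4$, and let $\psi$ be a normalized eigenfunction of $K_\omega$ with eigenvalue $\mu\in[b_0,1]$. Then
\[
\sum_{j\in\Lambda\text{ active for }\psi}\abs{\brak{\psi,v_j\psi}}\ge\frac{b_0}4 .
\]
\end{lemma}

\begin{proof}
The sum over all $j\in\Lambda$ is at least $\brak{\psi,V_\omega\psi}=\mu-\brak{\psi,D\psi}$. By Lemma~\ref{band.lemma}, this is at least $b_0/2$, while the inactive sites contribute at most $\gamma M=b_0/4$.
\end{proof}

The next result will bound the number of crossings.

\begin{proposition}\label{count.prop}
Suppose that $j$ is active for each of $\psi_1,\dots,\psi_m$, and that $\brak{\psi_a,v_j\psi_b}=0$ for $a\ne b$. Then
\[
m\le C_1h^{-1},\qquad\text{where }C_1:=\gamma^{-2}\norm{w_0^{-2}v_0}_{L^2}^2 .
\]
\end{proposition}

\begin{proof}
Put $u:=w_j^{-2}v_j$ and $T:=(hH_0)^{-1/2}u(hH_0)^{-1/2}$, so that
\[
\brak{\psi_a,v_j\psi_b}=\brak{F_j\psi_a,TF_j\psi_b}.
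\]
By \eqref{hs.eq} and the inequality $2xy\le x^2+y^2$,
\[
\norm T_{\HS}^2=\sum_{k,l\ge0}\frac{\norm{P_kuP_l}_{\HS}^2}{(2k+1)(2l+1)}
\le\sum_{l\ge0}\frac{\norm{uP_l}_{\HS}^2}{(2l+1)^2}\le h^{-1}\norm u_{L^2}^2 .
\]

Let $f_a:=F_j\psi_a/\norm{F_j\psi_a}$. The matrix $(\brak{f_a,Tf_b})$ is diagonal, with diagonal entries of modulus greater than $\gamma$. In particular the $f_a$ are linearly independent. Let $T_0$ be the compression of $T$ to their span. Then
\[
\gamma^m\le\abs[\big]{\det(\brak{f_a,Tf_b})}=\det(\brak{f_a,f_b})\,\abs{\det T_0}
\le\big(m^{-1}\norm{T_0}_{\HS}^2\big)^{m/2}.
\]
In the last step, the Gram determinant of unit vectors is at most $1$ by Hadamard's inequality, and the arithmetic--geometric mean inequality is applied to the squared eigenvalues of $T_0$. Therefore $m\le\gamma^{-2}\norm T_{\HS}^2$.
\end{proof}

\section{Comparison with single-site operators}\label{site.sec}

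This section is needed only for the Minami estimate. Constants, and the meaning of ``small $h$'', do not depend on $\Lambda$, on the couplings, or on the intervals.

We use two standard facts. First, if $K$ is self-adjoint and $\norm{(K-E)\phi}\le r\norm\phi$ on a two-dimensional subspace of its domain, then
\begin{equation}\label{two.eq}
N(K,[E-r,E+r])\ge2 .
\end{equation}
Otherwise that subspace would contain a nonzero vector orthogonal to the spectral subspace for $[E-r,E+r]$, and such a vector violates the assumed inequality.

Second, let $R(z):=(D-z)^{-1}$. For $\abs z=B$ we have $\norm{R(z)}\le h$ and $\norm{H_0R(z)}\le2n+3$, so $\norm{\Pi R(z)}^2\le(2n+3)h$. Since $[H_0,f]=-2i\nabla f\cdot\Pi-\Delta f$, every smooth $f$ with bounded derivatives satisfies
\begin{equation}\label{comm.eq}
\norm{[H_0,f]R(z)}\le C_fh^{1/2}\qquad\text{for }\abs z=B .
\end{equation}

\begin{proposition}\label{decouple.prop}
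Fix an integer $q\ge2$ and let $h$ be small. For $I=[E-r,E+r]\subset[b_0,1]$, set $I':=[E-r-h^q,\,\min(E+r+h^q,1)]$. If $N(K_\omega,I)\ge2$, then
\[
\sum_{j\in\Lambda}N(D+\omega_jv_j,I')\ge2 .
\]
\end{proposition}

\begin{proof}
Choose $0\le\chi_0\in C_0^\infty(\R^2)$ whose translates satisfy $\sum_{j\in\Z^2}\chi_j^2=1$. We take its support so close to the unit square that $\chi_j=0$ near $\supp v_i$ for $i\ne j$. Then $\chi_j=1$ near $\supp v_j$. Put $\omega_j:=0$ for $j\notin\Lambda$, and define
\[
K^\oplus:=\bigoplus_{j\in\Z^2}(D+\omega_jv_j),\qquad J\psi:=(\chi_j\psi)_j,\qquad\Gamma\psi:=([H_0,\chi_j]\psi)_j .
\]
The map $J$ is an isometry, and $K^\oplus J=JK_\omega+\Gamma$.

We show that $\Gamma$ is negligible on eigenfunctions. The gradients $\nabla\chi_j$ are supported at a positive distance from $S:=\bigcup_{i\in\Z^2}\supp v_i$. Let $m:=2q+2$. Choose smooth periodic functions $\theta_1,\dots,\theta_m$ vanishing near $S$, such that $\theta_1=1$ near every $\supp\nabla\chi_j$ and $\theta_{k+1}=1$ near $\supp\theta_k$. With $R=R(z)$ we have
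\[
\Gamma=\Gamma\theta_1,\qquad\theta_kR\one_S=R[H_0,\theta_k]R\one_S,\qquad[H_0,\theta_k]=[H_0,\theta_k]\theta_{k+1},
\]
and therefore
\[
\Gamma R\one_S=\Gamma R\,[H_0,\theta_1]R\cdots[H_0,\theta_m]R\,\one_S .
\]
The bound \eqref{comm.eq} also holds for $\Gamma R$, because the supports of the $\chi_j$ have bounded overlap. Thus
\[
\norm{z\,\Gamma R(z)\one_S}\le Ch^{-1}h^{(m+1)/2}=Ch^{q+1/2}\qquad\text{for }\abs z=B .
\]
In the disc $\abs z<2B$ the only singularity of $R(z)$ is a simple pole at $0$. By the maximum principle, the bound extends to $\abs z\le B$. A normalized eigenfunction of $K_\omega$ with eigenvalue $\mu\in I$ satisfies $\psi=-R(\mu)\one_SV_\omega\psi$. Hence $\norm{\Gamma\psi}\le Cb_0^{-1}h^{q+1/2}\le h^q/2$.

On the span of two orthonormal eigenfunctions with eigenvalues in $I$, it follows that
\[
\norm{(K^\oplus-E)J\psi}\le(r+h^q)\norm{J\psi}.
\]
The claim now follows from \eqref{two.eq}, since no summand of $K^\oplus$ has spectrum in $(1,2]$, and those with $j\notin\Lambda$ have none in $(0,2]$.
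\end{proof}

\begin{proposition}\label{simple.prop}
Suppose that the spectral gap assumption holds, and let $h$ be small. If $I'\subset[b_0+\kappa h/2,1]$ is a closed interval with $\abs{I'}\le b_0\kappa h/2$, then
\[
N(D+tv_j,I')\le1\qquad\text{for all }j\in\Z^2\text{ and }t\in[-1,1].
\]
\end{proposition}

\begin{proof}
By a magnetic translation we may take $j=0$. Write $I'=[E-r,E+r]$ and suppose that $N(D+tv_0,I')\ge2$. Then $\abs t\ge b_0$, since $I'$ is at distance at least $b_0$ from $\sigma(D)$.

We have $Dv_0P=[H_0,v_0]P=-B[H_0,v_0]R(B)P$, and $\abs D\ge2B$ on $\ran P^\perp$. So \eqref{comm.eq} gives $\norm{Pv_0P^\perp}=\norm{P^\perp v_0P}\le Ch^{1/2}$. For $\psi$ in the spectral subspace of $D+tv_0$ for $I'$, Lemma~\ref{band.lemma} gives $\norm{P^\perp\psi}\le h\norm\psi$. Thus $P$ is injective on this subspace. As $r=O(h)$, the vector
\[
(tPv_0P-E)P\psi=P(D+tv_0-E)\psi-tPv_0P^\perp\psi
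\]
has norm at most $(r+Ch^{3/2})\norm{P\psi}$.

By Lemma~\ref{toeplitz.lemma}, the operator $Pv_0P$ on $\ran P$ is unitarily equivalent to $\widehat p_0+O(h^2)$. So by \eqref{two.eq}, $t\widehat p_0$ has two eigenvalues, counted with multiplicity, within $O(h^{3/2})$ of $I'$. For small $h$ they are at least $b_0$ and differ by less than $b_0\kappa h$. Since $b_0\le\abs t\le1$, dividing them by $t$ contradicts the gap assumption.
\end{proof}

\section{Averaging over the couplings: proofs of the main theorems}

In both proofs we may assume that $I$ is closed.

\subsection{The Wegner estimate}\label{wegner.sec}

\begin{proof}[Proof of Theorem~\ref{wegner.thm}]
Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $K_\omega$ in $(0,1]$, with multiplicity. Choose orthonormal eigenfunctions $\psi_k$ measurably in $\omega$, for example by projecting a fixed basis onto each eigenspace and applying Gram--Schmidt. Let $G_{jk}$ be the set of $\omega$ for which $\mu_k\in I$ and $j$ is active for $\psi_k$. By Lemma~\ref{active.lemma},
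\begin{equation}\label{N.bound}
N(K_\omega,I)\le\frac4{b_0}\sum_{j\in\Lambda}X_j,\qquad X_j:=\sum_k\one_{G_{jk}}\abs{\brak{\psi_k,v_j\psi_k}} .
\end{equation}

Fix $j$ and all couplings except $t:=\omega_j$, and regard $G_{jk}$ as a set of values of $t$. By Rellich's theorem \cite[Ch.~VII, \S3]{Kato}, for $t$ near any $t_0\in[-1,1]$ the eigenvalues in $[b_0,1]$ lie on finitely many analytic branches, with analytic orthonormal eigenfunctions. Two branches either coincide or meet at isolated points. By compactness, distinct branches meet only for $t$ in a finite set, which we remove from every $G_{jk}$. At the remaining points of $G_{jk}$ the function $\mu_k$ is analytic, and differentiating the eigenvalue equation gives
\begin{equation}\label{fh.eq}
\brak{\phi,v_j\psi}=\mu_k'(t)\brak{\phi,\psi}\qquad\text{for all }\phi,\psi\in\ker(K_\omega-\mu_k(t)).
\end{equation}
The change of variables $E=\mu_k(t)$, with preimages counted, now yields
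\begin{equation}\label{area.eq}
\int_{-1}^1X_j\,dt=\sum_k\int_{G_{jk}}\abs{\mu_k'(t)}\,dt
=\int_I\#\big\{(k,t):t\in G_{jk},\ \mu_k(t)=E\big\}\,dE .
\end{equation}

Let $(k,t)$ and $(l,\tau)$ be two different pairs counted at the same energy $E$. We claim that $\brak{\psi_l(\tau),v_j\psi_k(t)}=0$. For $t=\tau$ this follows from \eqref{fh.eq}. For $t\ne\tau$ it follows by subtracting the two eigenvalue equations, which gives
\[
(t-\tau)\brak{\psi_l(\tau),v_j\psi_k(t)}=0 .
\]
By Proposition~\ref{count.prop}, the last integrand in \eqref{area.eq} is therefore at most $C_1h^{-1}$. Integrating over the other couplings, we obtain $\bbE X_j\le C_1\norm g_\infty h^{-1}\abs I$. The theorem follows from \eqref{N.bound}, with $C=64M^2\norm{w_0^{-2}v_0}_{L^2}^2$.
\end{proof}

\begin{remark}
This proof uses neither the smoothness of $v_0$ nor the disjointness of the supports. It needs only $\abs{V_\omega}\le1$ and $(1+\abs x^2)^2v_0\in L^2\cap L^\infty$. So it also improves $\abs\Lambda^2$ to $\abs\Lambda$ in the version of Wang's estimate for overlapping Schwartz potentials given in \cite[\S5]{BEH}. Intervals in $[-1,-b_0]$ are treated in the same way.
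\end{remark}

\subsection{The Minami estimate}\label{minami.sec}

\begin{proof}[Proof of Theorem~\ref{minami.thm}]
If $\abs I\ge b_0\kappa h/4$, the right side is at least $1$ once $C\ge16(b_0\kappa)^{-2}$. So suppose that $\abs I<b_0\kappa h/4$. Then $\inf I\ge b_0+3\kappa h/4$. For small $h$, the interval $I'$ of Proposition~\ref{decouple.prop} thus satisfies the hypotheses of Proposition~\ref{simple.prop}.

By these two propositions, $N(K_\omega,I)\ge2$ implies that at least two of the events
\[
\Omega_j:=\big\{N(D+\omega_jv_j,I')\ge1\big\},\qquad j\in\Lambda,
\]
occur. These events are independent. Theorem~\ref{wegner.thm}, applied to the one-point set $\{j\}$, gives $\bbP(\Omega_j)\le Ch^{-1}(\abs I+2h^q)$. Hence
\[
\bbP\big(N(K_\omega,I)\ge2\big)\le\sum_{i\ne j}\bbP(\Omega_i)\bbP(\Omega_j)\le Ch^{-2}\abs\Lambda^2\big(\abs I+h^q\big)^2 .\qedhere
\]
\end{proof}

\appendix

\section{The Weyl symbol of the projected potential}\label{toeplitz.sec}

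The semiclassical Weyl quantization of a symbol $a$ on $\R^2$ is the operator on $L^2(\R)$ given by
\[
\widehat af(y):=\frac1{2\pi h}\int_{\R^2}e^{i(y-y')\eta/h}\,a\big(\tfrac{y+y'}2,\eta\big)f(y')\,dy'\,d\eta .
\]
For $h\le1$ its norm is bounded by a constant times the supremum of finitely many derivatives of $a$ \cite[Theorem~4.23]{Zw12}.

Let $L_n$ be the $n$th Laguerre polynomial, and let
\[
\Psi_n(\zeta):=\frac{(-1)^n}\pi L_n(2\abs\zeta^2)e^{-\abs\zeta^2},\qquad\zeta\in\R^2,
\]
be the Wigner function of the $n$th Hermite function. Its integral is $1$, and $\int\abs\zeta^2\Psi_n\,d\zeta$ is the oscillator energy $2n+1$. We use the known exact formula for the compression of a potential to a Landau level: the operator $Pv_0P$ on $\ran P$ is unitarily equivalent to $\widehat a$, where
\begin{equation}\label{symbol.eq}
a(x):=\int_{\R^2}v_0(x-h^{1/2}\zeta)\,\Psi_n(\zeta)\,d\zeta .
\end{equation}
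See \cite[Corollary~2.8 and Theorem~2.11]{PRV13}. The conventions there are converted to ours by complex conjugation, which reverses the field, followed by a Fourier transform and a dilation in $L^2(\R)$.

\begin{lemma}\label{toeplitz.lemma}
The operator $Pv_0P$ on $\ran P$ is unitarily equivalent to an operator that differs from $\widehat p_0$ by $O(h^2)$ in norm.
\end{lemma}

\begin{proof}
Since $\Psi_n$ is radial, its odd moments vanish, and $\int\zeta_k\zeta_l\Psi_n\,d\zeta=\frac{2n+1}2\delta_{kl}$. Taylor's formula in \eqref{symbol.eq} gives
\[
a=v_0+\frac{2n+1}4\,h\,\Delta v_0+O(h^2),
\]
uniformly on $\R^2$, and likewise for each derivative. Comparison with \eqref{p0.def} shows that $\norm{\widehat a-\widehat p_0}=O(h^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BEH} D.~Borthwick, S.~Eswarathasan and P.~D.~Hislop, \emph{A semiclassical approach to spectral estimates for random Landau Schr\"odinger operators}, arXiv preprint, April 2026.

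\bibitem{CH96} J.-M.~Combes and P.~D.~Hislop, \emph{Landau Hamiltonians with random potentials: localization and the density of states}, Comm. Math. Phys. \textbf{177} (1996), 603--629.

\bibitem{CHK07} J.-M.~Combes, P.~D.~Hislop and F.~Klopp, \emph{An optimal Wegner estimate and its application to the global continuity of the integrated density of states for random Schr\"odinger operators}, Duke Math. J. \textbf{140} (2007), 469--498.

\bibitem{HK02} P.~D.~Hislop and F.~Klopp, \emph{The integrated density of states for some random operators with nonsign definite potentials}, J. Funct. Anal. \textbf{195} (2002), 12--47.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.

\bibitem{Kl95} F.~Klopp, \emph{Localization for some continuous random Schr\"odinger operators}, Comm. Math. Phys. \textbf{167} (1995), 553--569.

\bibitem{KV06} V.~Kostrykin and I.~Veseli\'c, \emph{On the Lipschitz continuity of the integrated density of states for sign-indefinite potentials}, Math. Z. \textbf{252} (2006), 367--392.

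\bibitem{Min96} N.~Minami, \emph{Local fluctuation of the spectrum of a multidimensional Anderson tight binding model}, Comm. Math. Phys. \textbf{177} (1996), 709--725.

\bibitem{PRV13} A.~Pushnitski, G.~Raikov and C.~Villegas-Blas, \emph{Asymptotic density of eigenvalue clusters for the perturbed Landau Hamiltonian}, Comm. Math. Phys. \textbf{320} (2013), 425--453. Numbering as in arXiv:1110.3098.

\bibitem{RV13} C.~Rojas-Molina and I.~Veseli\'c, \emph{Scale-free unique continuation estimates and applications to random Schr\"odinger operators}, Comm. Math. Phys. \textbf{320} (2013), 245--274.

\bibitem{Wang97} W.-M.~Wang, \emph{Microlocalization, percolation, and Anderson localization for the magnetic Schr\"odinger operator with a random potential}, J. Funct. Anal. \textbf{146} (1997), 1--26.

\bibitem{Weg81} F.~Wegner, \emph{Bounds on the density of states in disordered systems}, Z. Phys. B \textbf{44} (1981), 9--15.

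\bibitem{Weyl49} H.~Weyl, \emph{Inequalities between the two kinds of eigenvalues of a linear transformation}, Proc. Nat. Acad. Sci. U.S.A. \textbf{35} (1949), 408--411.

\bibitem{Zw12} M.~Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics, vol.~138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
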